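\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\re{\textnormal{Re}}
\def\im{\textnormal{Im}}
\def\res{\operatorname{Res}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\z{{\mathbb Z}}
\def\q{{\mathbb Q}}
\def\mm{{\mathcal M}}
\def\d{{\textnormal d}}
\def\i{{\textnormal i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{\textbf{Series for exponential functionals of hypergeometric L\'evy processes: all indices and the exact domain of convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study series expansions for the density of the exponential functional $\int_0^\zeta e^{-\alpha X_t}\d t$ of a hypergeometric L\'evy process. Kuznetsov and Pardo proved their convergence when $\alpha$ is neither rational nor an exceptional Liouville number and the process is not critical. We remove both restrictions: suitable explicit partial sums converge for every $\alpha>0$ and all admissible parameters, except at a single point in the critical case. For irrational $\alpha$ we find the exact threshold of absolute convergence, and for rational $\alpha$ we compute the terms. We also obtain convergent expansions for a large class of meromorphic processes. As an application we give a necessary and sufficient condition for the absolute convergence of the Hubalek--Kuznetsov series for the supremum of a stable process.
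\end{abstract}

\section{Introduction}

The exponential functional of a L\'evy process $X$ with lifetime $\zeta$,
\[
I=\int_0^{\zeta}e^{-\alpha X_t}\,\d t,\qquad \alpha>0,
\]
describes hitting times and entrance laws of self-similar Markov processes; see the surveys \cite{BY,MS}. For hypergeometric processes, which have parameters $(\beta,\gamma,\hat\beta,\hat\gamma)$, Kuznetsov and Pardo \cite{KP} expressed the Mellin transform of $I$ through the double gamma function. Patie and Savov \cite{PS} have since found the Mellin transform for every L\'evy process. Its inversion is less well understood. Theorem 4 of \cite{KP} represents the density $p(x)$ of $I$ by a convergent series under the assumptions
\begin{equation}\label{old}
\alpha\notin\q\cup{\mathcal L},\qquad \gamma+\hat\gamma\ne1 .
\end{equation}
Here ${\mathcal L}$ consists of the irrational numbers for which $|\alpha-h/q|<b^{-q}$ has infinitely many solutions for some $b>1$. The recent survey \cite{MS} still records this theorem with an arithmetic restriction on $\alpha$.

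More is known for the supremum of a stable process with parameters $(\alpha,\rho)$, which is a special case. Hubalek and Kuznetsov \cite{HuK} proved that the series converges absolutely for $\alpha\notin\q\cup{\mathcal L}$. Kuznetsov \cite{K13} found a smaller set $\tilde{\mathcal L}\subset{\mathcal L}$ on which absolute convergence fails for almost all $\rho$. Hackmann and Kuznetsov \cite{HaK13} showed that for every irrational $\alpha$ a subsequence of partial sums converges; it is indexed by continued fraction denominators and can be arbitrarily sparse. They point out that convergence is undecided for $\alpha\in{\mathcal L}\setminus\tilde{\mathcal L}$, and that no explicit series is available for general rational $\alpha$.

Our first goal is to remove both assumptions in \eqref{old}. Theorem \ref{thm1} shows that for every $\alpha>0$ the series converges when it is summed in explicit blocks of bounded length. In the critical case $\gamma+\hat\gamma=1$ one expansion is valid for $x<1/\alpha$ and the other for $x>1/\alpha$, and the point $1/\alpha$ cannot be included. Proposition \ref{prop1} gives the terms for rational $\alpha$.

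Our second goal is to decide when the grouping is unnecessary. Theorem \ref{thm2} gives the exact threshold of absolute convergence; we make no claim at the threshold itself. For the stable supremum it implies that the series converges absolutely for all $x>0$ if and only if
\[
\left(\frac{\|n\alpha\rho\|}{\|n\alpha\|}\right)^{1/n}=o\big(n^{|1-\alpha|}\big),\qquad n\to\infty,
\]
where $\|t\|$ is the distance from $t$ to the nearest integer.

In Section \ref{s2} we factorize the Mellin transform. Sections \ref{s3} and \ref{s4} contain the two main theorems. Section \ref{s5} treats general meromorphic processes, and Section \ref{s6} gives applications to stable processes.

\section{Mellin transform of the exponential functional}\label{s2}

Let $X$ be the (possibly killed) hypergeometric process with Laplace exponent
\[
\psi(z)=-\frac{\Gamma(1-\beta+\gamma-z)}{\Gamma(1-\beta-z)}\,\frac{\Gamma(\hat\beta+\hat\gamma+z)}{\Gamma(\hat\beta+z)},\qquad \beta\le1,\quad\hat\beta>0,\quad\gamma,\hat\gamma\in(0,1).
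\]
The letter $C$ denotes a positive constant which may change from line to line. We write
\[
\delta=1/\alpha,\quad \sigma=\gamma+\hat\gamma,\quad \mu=(1-\beta+\gamma)\delta,\quad \hat\mu=1+\hat\beta\delta,\quad \nu=\mu+\hat\mu,
\]
and $\Lambda=\{m\delta+n: m,n\ge0\}$, where $m,n$ are integers.

The double gamma function $G(z)=G(z;\delta)$ is entire and positive on $(0,\infty)$. Its zeros are the points of $-\Lambda$, and they are simple if $\alpha\notin\q$. It satisfies $G(1)=1$ and
\begin{gather}
G(z+1)=\Gamma(\alpha z)G(z),\qquad G(z+\delta)=(2\pi)^{\frac{\delta-1}2}\delta^{\frac12-z}\Gamma(z)G(z),\label{Gfun}\\
\ln\frac{G(z+c\delta)}{G(z)}=cz(\ln z-1-\ln\delta)+O(\ln|z|),\qquad z\to\infty,\ |\arg z|\le\pi-\epsilon,\label{Gas}
\end{gather}
see \cite[Section 3]{KP}. By \cite[Theorem 2]{KP}, the function $\mm(s)=\e[I^{s-1}]$ is given by
\begin{equation}\label{M}
\mm(s)=C_0\,\Gamma(s)\,\frac{G(\mu-\gamma\delta+s)}{G(\mu+s)}\,\frac{G(\hat\mu+\hat\gamma\delta-s)}{G(\hat\mu-s)},
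\end{equation}
where $C_0>0$ is fixed by $\mm(1)=1$. This function is analytic for $0<\re(s)<\hat\mu$, has only real poles, decays exponentially in every vertical strip, and satisfies $\mm(s+1)=-s\mm(s)/\psi(-\alpha s)$.

The following functions separate the growth of $\mm$ from its small divisors.

\begin{definition}
For $0<|\theta|<1$ we set
\begin{align*}
R_\theta(w)&=\frac{G(-\theta\delta-w)\,G(1+\delta+w)}{G(-w)\,G(1+\delta+\theta\delta+w)},\\
F_-(w)&=\frac{C_0}{\Gamma(1+\mu+w)}\,\frac{G(\nu+\hat\gamma\delta+w)}{G(\nu+w)}\,\frac{G(1+\delta+\gamma\delta+w)}{G(1+\delta+w)},\\
F_+(w)&=C_0\,\Gamma(\hat\mu+w)\,\frac{G(\nu-\gamma\delta+w)}{G(\nu+w)}\,\frac{G(1+\delta-\hat\gamma\delta+w)}{G(1+\delta+w)}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem1}
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{fact}
\mm(-\mu-w)=-\frac{\pi F_-(w)R_\gamma(w)}{\sin\pi(\mu+w)},\qquad \mm(\hat\mu+w)=F_+(w)R_{-\hat\gamma}(w).
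\end{equation}
\item[(ii)] In the half-plane $\re(w)>-1$ the functions $F_\pm$ are analytic and zero-free, and as $w\to\infty$
\begin{equation}\label{Fas}
\ln F_\pm(w)=\pm\big[(1-\sigma)w(\ln w-1)+\sigma w\ln\delta\big]+O(\ln|w|).
\end{equation}
\item[(iii)] The poles of $R_\theta$ with $\re(w)>-1-(1+\theta)\delta$ belong to $\Lambda$, and
\begin{equation}\label{Rrec}
R_\theta(w)=R_\theta(w-1)\frac{\sin\pi(\alpha w+\theta)}{\sin\pi\alpha w}=R_\theta(w-\delta)\frac{\sin\pi(w+\theta\delta)}{\sin\pi w}.
\end{equation}
In any closed substrip of $-1-(1+\theta)\delta<\re(w)<0$,
\begin{equation}\label{Rbase}
|R_\theta(w)|\le C(1+|\im(w)|)^Ce^{\pi\theta|\im(w)|}.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is \eqref{M} combined with the reflection formula for $\Gamma$. Part (ii) follows from \eqref{Gas} and Stirling's formula. The identities \eqref{Rrec} follow from \eqref{Gfun} and the reflection formula. Finally, in a vertical strip \eqref{Gas} gives $\ln R_\theta(w)=\theta w(\ln(-w)-\ln w)+O(\ln|w|)$, which implies \eqref{Rbase}.
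\end{proof}

For irrational $\tau$ and real $\theta$ define
\[
A_n(\tau,\theta)=\prod_{j=1}^n\frac{\sin\pi(j\tau+\theta)}{\sin\pi j\tau},\qquad n\ge0 .
\]
If $\alpha\notin\q$, then \eqref{Rrec} gives
\begin{equation}\label{Rres}
\res(R_\theta:m\delta+n)=r_\theta A_m(\delta,\theta\delta)A_n(\alpha,\theta),\qquad r_\theta=-\delta\frac{G(-\theta\delta)G(1+\delta)}{G(1+\delta+\theta\delta)} .
\end{equation}
Note that $r_\theta=0$ only if $\theta\delta$ is a positive integer. Summing the residues of $\mm(s)x^{-s}$ to the left or (with the opposite sign) to the right of $s=1$ produces the two series of \cite{KP}:
\begin{gather}
\sum_{n\ge0}a_nx^n+\sum_{m,n\ge0}b_{m,n}x^{\mu+m\delta+n},\label{left}\\
\sum_{m,n\ge0}c_{m,n}x^{-\hat\mu-m\delta-n}.\label{right}
\end{gather}
With $\lambda=m\delta+n$, their coefficients are
\begin{equation}\label{coef}
\begin{gathered}
a_n=-\frac1{n!}\prod_{j=0}^n\psi(\alpha j)=(-1)^nF_-(n-\mu)R_\gamma(n-\mu),\\
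b_{m,n}=\frac{(-1)^n\pi F_-(\lambda)}{\sin\pi(\mu+m\delta)}\res(R_\gamma:\lambda),\qquad c_{m,n}=-F_+(\lambda)\res(R_{-\hat\gamma}:\lambda).
\end{gathered}
\end{equation}
For \eqref{left} to be defined by these formulas one also needs
\begin{equation}\label{nonres}
\mu+m\delta\notin\z\quad\text{for all }m\ge0 .
\end{equation}

\section{Density of the exponential functional}\label{s3}

In this section $\alpha>0$ is arbitrary and \eqref{nonres} is not assumed, so $\mm$ may have multiple poles.

\begin{definition}\label{def2}
For $k\ge1$ let $q_k$ be the least positive integer with $\|q_k\alpha\|\le\alpha/(10k)$, and put $T_k=\delta\big(k+\frac1{2q_k}\big)$. Define
\[
p_k^-(x)=\sum_{-\mu-T_k\le s\le0}\res\big(\mm(s)x^{-s}\big),\qquad
p_k^+(x)=-\sum_{\hat\mu\le s\le\hat\mu+T_k}\res\big(\mm(s)x^{-s}\big),
\]
where the sums run over the poles of $\mm$.
\end{definition}

Whenever \eqref{left} and \eqref{right} are defined, $p_k^-$ and $p_k^+$ are their partial sums, with the double series restricted to $m+\alpha n\le k+1/(2q_k)$. Our first main result is the following.

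\begin{theorem}\label{thm1}
For every $\alpha>0$, as $k\to\infty$ and uniformly for $x$ in compact subsets of $(0,\infty)$,
\begin{align*}
|p(x)-p_k^-(x)|&\le e^{o(k)}\big[\alpha x\,(e/k)^{1-\sigma}\big]^{k\delta},&&\text{if }\sigma\le1,\\
|p(x)-p_k^+(x)|&\le e^{o(k)}\big[(\alpha x)^{-1}(e/k)^{\sigma-1}\big]^{k\delta},&&\text{if }\sigma\ge1 .
\end{align*}
In particular,
\[
p(x)=\begin{cases}\lim p_k^-(x),&\text{if }\sigma<1,\text{ or if }\sigma=1\text{ and }x<\delta,\\
\lim p_k^+(x),&\text{if }\sigma>1,\text{ or if }\sigma=1\text{ and }x>\delta.\end{cases}
\]
\end{theorem}

As in \cite{HuK,KP,HaK13}, we shift the contour in the Mellin inversion formula. The use of rational approximations to control products of sines appears in \cite{HaK13,Pe}. The new point is that the line $\re(w)=T_k$ moves with the approximation, and this keeps the loss below every exponential for all large $k$.

\begin{lemma}\label{lem2}
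Suppose that either $|\re(w)-T_k|\le k^{-2}$, or $\alpha\notin\q$, $\re(w)\le T_k$ and $|\im(w)|\ge1$. Then, uniformly in such $w$ and in integers $0\le l\le\re(w)+(1+\theta)\delta$,
\[
|R_\theta(w-l)|\le e^{o(k)}(1+|\im(w)|)^Ce^{\pi\theta|\im(w)|},\qquad k\to\infty.
\]
\end{lemma}
\begin{proof}
For an interval of integers $J$ put $P_{J,\tau}(z)=\prod_{j\in J}|2\sin\pi(z-j\tau)|$. The pole-free strip in Lemma \ref{lem1}(iii) has width greater than one. By \eqref{Rrec} and \eqref{Rbase} it is therefore enough to prove that
\begin{equation}\label{goal}
P_{J,\alpha}(\alpha w+\theta)\le e^{o(k)}P_{J,\alpha}(\alpha w)\quad\text{uniformly in }J\subset[0,2k\delta].
\end{equation}
Write $q=q_k$, let $h$ be the integer nearest to $q\alpha$, and set $\tau_k=h/q$. The minimality of $q$ implies that $h$ and $q$ are coprime, so
\begin{equation}\label{period}
P_{J,\tau_k}(z)=|2\sin\pi qz|\quad\text{if }|J|=q.
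\end{equation}
By Dirichlet's theorem $q\le10k\delta$ for large $k$. Put $\alpha w=t+\i u$ and $t_0=k+1/(2q)$. If $|\re(w)-T_k|\le k^{-2}$ and $0\le j\le2k\delta$, then for large $k$
\begin{equation}\label{close}
|(t-j\alpha)-(t_0-j\tau_k)|\le\frac1{20q}+\frac1{5q}=\frac1{4q}.
\end{equation}
The number $v_j=\|t_0-j\tau_k\|$ is an odd multiple of $1/(2q)$, so $\|t-j\alpha\|\ge v_j-1/(4q)\ge1/(4q)$.

First let $\alpha$ be rational. Then $\tau_k=\alpha$ for large $k$. For real $t'$ we have $|\sin(t'+\i u)/\sin(t+\i u)|\le1/|\sin t|$. By \eqref{period}, any $q$ consecutive factors contribute at most $1/|\sin\pi qt|=1+O(k^{-4})$ to the quotient in \eqref{goal}. Fewer than $q$ factors remain, and each is bounded. This proves \eqref{goal}.

Now let $\alpha$ be irrational, so that $q\to\infty$ and $\tau_k\to\alpha$. Fix $\epsilon>0$. Let $\tau\in\{\alpha,\tau_k\}$ and let $J$ be any interval with $|J|\le10k\delta$. Expanding the logarithm, we find that for all real $t$ and $|u|\ge\epsilon$
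\begin{equation}\label{weyl}
\big|\ln P_{J,\tau}(t+\i u)-\pi|J||u|\big|\le\sum_{n\ge1}\frac{e^{-2\pi n\epsilon}}n\min\Big(|J|,\frac1{2\|n\tau\|}\Big)=o(k),
\end{equation}
by dominated convergence. This proves \eqref{goal} for $|u|\ge\epsilon$, and in particular for $|\im(w)|\ge1$. Since $P_{J,\tau}(t+\i u)$ increases with $|u|$, we also obtain
\begin{equation}\label{upper}
\ln P_{J,\tau}(t+\i u)\le\pi\epsilon|J|+o(k),\qquad|u|\le\epsilon.
\end{equation}
As $\epsilon$ is arbitrary, $P_{J,\tau}\le e^{o(k)}$ uniformly on the real line.

It remains to bound the denominator from below. Given $J\subset[0,2k\delta]$, choose an adjacent interval $J'$ with $|J'|<q$ such that $q$ divides $|J\cup J'|$. By \eqref{period} we have $P_{J\cup J',\tau_k}(t_0)\ge1$, and hence $P_{J,\tau_k}(t_0)\ge e^{-o(k)}$. By \eqref{close} and the concavity of the sine,
\[
|\sin\pi(t-j\alpha)|\ge\Big(1-\frac1{4qv_j}\Big)\sin\pi v_j .
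\]
Over $q$ consecutive indices, $2qv_j$ takes each value in $\{1,\dots,q\}$ at most twice. Since $\prod_{n=1}^q(1-\frac1{2n})^2\ge\frac1{4q}$, it follows that
\[
P_{J,\alpha}(t+\i u)\ge P_{J,\alpha}(t)\ge(4q)^{-1-|J|/q}P_{J,\tau_k}(t_0)\ge e^{-o(k)}.
\]
Here we used $q\to\infty$ and $q=O(k)$. Combining this with \eqref{upper} and letting $\epsilon\to0$ gives \eqref{goal}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}:}
We start from $p(x)=\frac1{2\pi\i}\int_{1+\i\r}\mm(s)x^{-s}\d s$. Let $\sigma\le1$. By Lemma \ref{lem2}, $R_\gamma$ has no pole within distance $k^{-2}$ of $T_k$ when $k$ is large. Choose $T\in\{T_k-k^{-2},T_k,T_k+k^{-2}\}$ so that $\|\mu+T\|\ge k^{-2}$ and so that, for integers $n$, we have $n-\mu<T$ exactly when $n-\mu\le T_k$. Shifting the contour gives
\[
|p(x)-p_k^-(x)|\le\frac{x^{\mu+T}}{2\pi}\int_\r|\mm(-\mu-T-\i u)|\,\d u .
\]
For $w=T+\i u$ we have $\re(w\ln w)\ge T\ln T-\frac\pi2|u|$. Thus \eqref{Fas} yields
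\[
|F_-(w)|\le(T+|u|)^CF_-(T)e^{\frac\pi2(1-\sigma)|u|}.
\]
Moreover $|\sin\pi(\mu+w)|\ge k^{-2}e^{\pi|u|}$. By \eqref{fact} and Lemma \ref{lem2}, the integrand is at most
\begin{equation}\label{integrand}
e^{o(k)}F_-(T)(1+|u|)^Ce^{-\frac\pi2(1-\gamma+\hat\gamma)|u|}.
\end{equation}
Since $T=k\delta+O(1)$, we have $F_-(T)=k^{O(1)}[\alpha(e/k)^{1-\sigma}]^{k\delta}$, and the first estimate follows.

If $\sigma\ge1$ we shift the contour to $\hat\mu+T_k+\i\r$. Now $F_+$ contributes $e^{\frac\pi2(\sigma-1)|u|}$ and $R_{-\hat\gamma}$ contributes $e^{-\pi\hat\gamma|u|}$. We obtain \eqref{integrand} with $F_-(T)$ replaced by $F_+(T_k)=k^{O(1)}[\delta(e/k)^{\sigma-1}]^{k\delta}$. \qed

\medskip
\noindent{\bf Remark 1:} The point $x=\delta$ has to be excluded when $\sigma=1$. Take $\alpha=\gamma=\hat\gamma=1/2$ and $\beta=\hat\beta=1$. Then \eqref{M} becomes $\mm(s)=2^{s-1}\Gamma(\frac{1+s}2)\Gamma(\frac{3-s}2)$, so $p(x)=\frac x2(1+x^2/4)^{-2}$. At $x=\delta=2$ both expansions read $1-2+3-\cdots$. Every finite sum of terms is an integer, whereas $p(2)=1/4$.

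\medskip
Next we compute the terms when $\alpha=h/q$ is rational and in lowest terms. Let $\Psi=\Gamma'/\Gamma$ and define
\begin{gather*}
H(z)=\frac1q\sum_{j=0}^{q-1}\sum_{l=0}^{h-1}(z_{j,l}-1)\Psi(z_{j,l}),\qquad z_{j,l}=\frac{z+j}q+\frac lh,\\
E(s)=\Psi(s)+H(\mu-\gamma\delta+s)-H(\mu+s)-H(\hat\mu+\hat\gamma\delta-s)+H(\hat\mu-s)-\sigma(\ln h-1).
\end{gather*}

\begin{proposition}\label{prop1}
Let $\alpha=h/q$ and let $s_0$ be a pole of $\mm$. Write $E(s_0+t)=-d/t+\sum_{j\ge1}E_jt^{j-1}$, and define $e_0=1$ and $ne_n=\sum_{j=1}^nE_je_{n-j}$. Then the pole has order $d$, and
\[
\res\big(\mm(s)x^{-s}:s_0\big)=Kx^{-s_0}\sum_{j=0}^{d-1}e_{d-1-j}\frac{(-\ln x)^j}{j!},\qquad K=\lim_{t\to0}t^d\mm(s_0+t).
\]
If $\sigma\ne1$, the series of residues in Theorem \ref{thm1} converges absolutely without grouping.
\end{proposition}
\begin{proof}
Barnes' multiplication formula \cite{Ba} (see \cite[Section 3]{K13}) states that
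\[
G(z)=\exp\big(\tfrac12\alpha z^2\ln h+c_1z+c_2\big)\prod_{j,l}G(z_{j,l};1)
\]
for some constants $c_1,c_2$. The logarithmic derivative of $G(z;1)$ is $(z-1)\Psi(z)-z$ plus a constant. Hence $G'(z)/G(z)=H(z)+\alpha(\ln h-1)z+\text{const}$, and \eqref{M} gives $\mm'/\mm=E$. It follows that $\mm(s_0+t)=Kt^{-d}\sum e_nt^n$, which proves the formula.

For the last claim, consider circles of a fixed small radius around the points of $h^{-1}\z\cup(\z-\mu)$. On these circles $|\sin\pi\alpha w|$ and $|\sin\pi(\mu+w)|$ are bounded below. Iterating \eqref{Rrec} gives $|R_\theta(w)|\le C^{|w|}$ for large $\re(w)$, while the relevant $F_\pm$ decays faster than any exponential by \eqref{Fas}.
\end{proof}

The $E_j$ are finite combinations of polygamma values. By the recurrence for $\mm$, the constant $K$ is a finite product of gamma values and elementary factors, times the value of $\mm$ at the point of $(s_0+\z)\cap(0,1]$. Only finitely many such points occur.

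\section{Absolute convergence of the series}\label{s4}

In this section $\alpha$ is irrational.

\begin{definition}
For real $\theta$ we set
\[
\Delta(\theta)=\limsup_{n\to\infty}\Big(\frac en\Big)^{|1-\sigma|}\Big(1+\frac{\|n\theta\|}{\|n\alpha\|}\Big)^{1/n}\in[0,\infty].
\]
We denote by $r$ the radius of convergence of the power series $\sum a_nx^n$.
\end{definition}

The following theorem is our second main result.

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] Let $\sigma\ge1$ and $x_+=\delta^\sigma\Delta(\hat\gamma)$. The series \eqref{right} converges absolutely to $p(x)$ for $x>x_+$, and its terms are unbounded for $0<x<x_+$.
\item[(ii)] Let $\sigma\le1$, assume \eqref{nonres}, and put $x_-=\min\{r,\delta^\sigma/\Delta(\gamma)\}$. The series \eqref{left} converges absolutely to $p(x)$ for $0<x<x_-$, and its terms are unbounded for $x>x_-$.
\item[(iii)] In part (ii) we have $x_-=\delta^\sigma/\Delta(\gamma)$ for $\beta=1$, for $\beta=\gamma$, and, with the other parameters fixed, for almost every $\beta$.
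\end{itemize}
\end{theorem}

We need two auxiliary results. Put $B=|1-\sigma|$ and $W(t)=(t/e)^{Bt}$, with $W(0)=1$. Then $W(s)W(t)\le W(s+t)$, and $W(t+O(1))=t^{O(1)}W(t)$ as $t\to\infty$. For a sequence $u$ and $c>0$ let
\[
\langle u\rangle_c=\limsup_{n\to\infty}\big(|u_n|/W(cn)\big)^{1/(cn)} .
\]
With $D_n(\tau,\theta)=1+\|n\theta\|/\|n\tau\|$ we have $\Delta(\theta)=\langle D(\alpha,\theta)\rangle_1$.

\begin{lemma}\label{lem3}
Let $\tau$ be irrational, $A_n=A_n(\tau,\theta)$ and $D_n=D_n(\tau,\theta)$. Define the formal series $f(z)=\sum A_nz^n$ and $1/f(z)=\sum d_nz^n$. Then $\langle A\rangle_c\le\langle D\rangle_c$ and $\langle d\rangle_c\le\langle D\rangle_c$. If $B>0$, or if no $A_n$ vanishes, then $\langle A\rangle_c=\langle D\rangle_c$.
\end{lemma}

The exponential identity in the proof is the $q$-binomial theorem. Its use for computing ordinary radii of convergence when $|q|=1$ goes back to Hardy and Littlewood \cite{HL}; see also \cite{DLPS,Pe}. We need a version with factorial weights.

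\begin{proof}
Put $\omega=e^{2\pi\i\tau}$ and $b=e^{\pi\i\theta}$. The relation $(1-\omega^n)A_n=(b^{-1}-b\omega^n)A_{n-1}$ is equivalent to
\begin{equation}\label{qdiff}
(1-z/b)f(z)=(1-b\omega z)f(\omega z).
\end{equation}
Taking formal logarithms, we get
\[
f=e^L,\qquad L(z)=\sum_{n\ge1}L_nz^n,\qquad L_n=\frac{\sin\pi n(\tau+\theta)}{n\sin\pi n\tau}.
\]
From $2\|t\|\le|\sin\pi t|\le\pi\|t\|$ we obtain $\frac2\pi(D_n-2)\le n|L_n|\le\frac\pi2D_n$. Thus $\langle D\rangle_c=\langle L\rangle_c$ if $B>0$, and $\langle D\rangle_c=\max\{1,\langle L\rangle_c\}$ if $B=0$.

For $y>0$, the series $\sum u_nz^n$ with finite norm $\sum|u_n|y^{cn}/W(cn)$ form a Banach algebra ${\mathcal B}_y$, because $W$ is supermultiplicative. Such a series belongs to ${\mathcal B}_y$ if $y\langle u\rangle_c<1$, and does not if $y\langle u\rangle_c>1$. Since $L\in{\mathcal B}_y$ implies $e^{\pm L}\in{\mathcal B}_y$, the two inequalities follow.

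Let $B>0$. Then $z$ has spectral radius zero in ${\mathcal B}_y$. Polynomials are dense, so the only character is $u\mapsto u_0$. If $f\in{\mathcal B}_y$, then $f-1$ has spectral radius zero, and $L=\sum_{j\ge1}(-1)^{j-1}(f-1)^j/j$ converges in ${\mathcal B}_y$. Hence $\langle L\rangle_c\le\langle A\rangle_c$.

Let $B=0$, assume that no $A_n$ vanishes, and let $\varrho$ be the radius of convergence of $f$. Then $b^2\omega^j\ne1$ for all $j\ge1$. If $\varrho>1$, then setting $z=b,\omega b,\omega^2b,\dots$ in \eqref{qdiff} shows that $f(\omega^jb)=0$ for all $j\ge1$. This is impossible, so $\varrho\le1$. Likewise, by \eqref{qdiff} a zero $z_0$ of $f$ with $|z_0|<\varrho$ would produce the zeros $\omega^jz_0$, which is impossible since $f(0)=1$. Therefore $L$ converges for $|z|<\varrho$, and $\max\{1,\langle L\rangle_c\}\le\langle A\rangle_c$.
\end{proof}

The next lemma shows that the two indices of the double series are governed by the same quantity.

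\begin{lemma}\label{lem4}
For $0<|\theta|<1$ we have
$\max\{\langle A(\alpha,\theta)\rangle_1,\langle A(\delta,\theta\delta)\rangle_\delta\}=\Delta(\theta)$.
\end{lemma}
\begin{proof}
Let $m$ be large and let $n$ be the integer nearest to $m\delta$. Then $\|n\alpha\|\le\alpha\|m\delta\|$ and $\|m\theta\delta\|\le\|n\theta\|+|\theta|\,\|m\delta\|$. Hence $D_m(\delta,\theta\delta)\le CD_n(\alpha,\theta)$, and so $\langle D(\delta,\theta\delta)\rangle_\delta\le\Delta(\theta)$. Exchanging the roles of $(\alpha,\theta)$ and $(\delta,\theta\delta)$ gives the opposite inequality.

By Lemma \ref{lem3} it remains to check that one of the two sequences has no zero term. Otherwise $\theta=l-j\alpha=l'\alpha-j'$ with integers $l,l'$ and $j,j'\ge1$. As $\alpha$ is irrational, this forces $\theta=-j'-j\alpha<-1$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}:}
If $\sigma=1$ then $\Delta\ge1$. In all cases, therefore, the asserted region of convergence lies in the region covered by Theorem \ref{thm1}, which identifies the sum. For $y_1>0$ we write $V(t)=W(t)y_1^{-t}$, so that $V(s)V(t)\le V(s+t)$.

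Let us prove (i). Put $y=\delta^\sigma/x$, $\lambda=m\delta+n$, $A_n=A_n(\alpha,-\hat\gamma)$ and $A'_m=A_m(\delta,-\hat\gamma\delta)$. Since $r_{-\hat\gamma}\ne0$, formulas \eqref{Fas}, \eqref{Rres} and \eqref{coef} give
\[
|c_{m,n}|x^{-\lambda}=(2+\lambda)^{O(1)}|A'_mA_n|\,y^\lambda/W(\lambda).
\]
If $y<1/\Delta(\hat\gamma)$, choose $y_1$ strictly between these numbers. By Lemma \ref{lem4}, $|A'_mA_n|\le CV(m\delta)V(n)\le CV(\lambda)$. The terms are then $O((2+\lambda)^C(y/y_1)^\lambda)$, which is summable. If $y>1/\Delta(\hat\gamma)$, the same lemma shows that the terms with $m=0$ or those with $n=0$ are unbounded.

We turn to (ii). Suppose first that $r_\gamma=0$, that is, $\gamma\delta=N$ is an integer. Then all $b_{m,n}$ vanish, and we only have to check that $r\le\delta^\sigma/\Delta(\gamma)$. The sequence $D_n(\alpha,\gamma)$ is bounded, so this is trivial if $\sigma<1$. If $\sigma=1$ we need $r\le\delta$. By \eqref{Gfun}, $R_\gamma(w)=(-\pi)^{-N}\prod_{j=1}^N\sin\pi\alpha(w+j)$. Since $\alpha$ is irrational, $R_\gamma(n-\mu)$ does not tend to zero, and $r\le\delta$ follows from \eqref{coef} and \eqref{Fas}.

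Now let $r_\gamma\ne0$. Put $y=x\delta^{-\sigma}$, $A_n=A_n(\alpha,\gamma)$ and $A'_m=A_m(\delta,\gamma\delta)$. Then
\[
|b_{m,n}|x^\lambda=(2+\lambda)^{O(1)}\frac{|A'_m|}{\|\mu+m\delta\|}\,|A_n|\,\frac{y^\lambda}{W(\lambda)} .
\]
As before, the terms are unbounded if $y>1/\Delta(\gamma)$, and the terms $a_nx^n$ are unbounded if $x>r$. Let $x<x_-$ and choose $y<y_1<x_-\delta^{-\sigma}$. It suffices to prove that
\begin{equation}\label{claim}
|A'_m|/\|\mu+m\delta\|\le e^{o(m)}V(m\delta).
\end{equation}
We have $\inf V>0$; for $B=0$ this holds because $y_1<1$. Hence $V(s)\le CV(t)$ for $s\le t$. Let $d_l$ be the coefficients of $1/\sum A_nz^n$. By Lemmas \ref{lem3} and \ref{lem4}, and by \eqref{coef} together with $y_1\delta^\sigma<r$,
\begin{equation}\label{bounds}
|A'_m|\le CV(m\delta),\qquad|d_l|\le CV(l),\qquad|R_\gamma(j-\mu)|\le CV(j),
\end{equation}
the last for integers $j\ge0$ with $j-\mu>-1$. In particular \eqref{claim} is clear when $\|\mu+m\delta\|\ge m^{-2}$.

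Otherwise let $m$ be large, let $n$ be the integer nearest to $\mu+m\delta$, and put $w_0=n-\mu$. Thus $0<|w_0-m\delta|=\|\mu+m\delta\|<m^{-2}$. Consider the rectangle
\[
{\mathcal R}=\{w:\ T_{m-1}\le\re(w)\le T_m,\ |\im(w)|\le1\}.
\]
Its width is at most $\delta$, because $q_m\ge q_{m-1}$. Since $q_m\le10m\delta$, the point $w_0$ lies inside ${\mathcal R}$ at distance at least $1/(40m)$ from the boundary. With $N=\lfloor T_m\rfloor$ define
\[
\tilde R(w)=\sum_{l=0}^Nd_lR_\gamma(w-l).
\]
On ${\mathcal R}$ we have $\re(w-l)\ge-\delta$, so the poles of $\tilde R$ in ${\mathcal R}$ are simple and belong to $\Lambda$. By \eqref{Rres}, the residue at $m'\delta+n'\in{\mathcal R}$ equals $r_\gamma A'_{m'}\sum_{l=0}^{n'}d_lA_{n'-l}$, which vanishes unless $n'=0$. Hence the only possible pole is $m\delta$, and
\begin{equation}\label{cauchy}
\frac{r_\gamma A'_m}{m\delta-w_0}=\frac1{2\pi\i}\int_{\partial{\mathcal R}}\frac{\tilde R(w)}{w-w_0}\,\d w-\tilde R(w_0).
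\end{equation}
By Lemma \ref{lem2} and \eqref{bounds}, $|\tilde R|\le e^{o(m)}V(N)$ on $\partial{\mathcal R}$. For $l\le N$ we have $n-l-\mu\ge w_0-T_m=o(1)$, so \eqref{bounds} also gives
\[
|\tilde R(w_0)|\le C\sum_{l=0}^NV(l)V(n-l)\le CmV(n).
\]
Both $N$ and $n$ equal $m\delta+O(1)$. Thus \eqref{cauchy} implies \eqref{claim}, and (ii) is proved.

For (iii) we must show that $r\ge\delta^\sigma/\Delta(\gamma)$. If $\beta=1$, all $a_n$ vanish. In the other cases it suffices to check that $|R_\gamma(n-\mu)|\le e^{o(n)}V(n)$ for each $y_1<1/\Delta(\gamma)$. If $\beta=\gamma$, then $\mu=\delta$ and \eqref{Rrec} gives $R_\gamma(n-\mu)=R_\gamma(-\delta)A_n$, so Lemma \ref{lem3} applies. Finally, by the Borel--Cantelli lemma, for almost every $\beta$ there is $c>0$ such that $\|\mu+m\delta\|\ge c(1+m)^{-2}$ for all $m\ge0$. Let $w_0=n-\mu$ and $k=\lfloor\alpha w_0\rfloor$. Apply the residue theorem to $R_\gamma(w)/(w-w_0)$ on the rectangle $T_{k-1}\le\re(w)\le T_{k+2}$, $|\im(w)|\le1$. The integral is at most $e^{o(n)}$ by Lemma \ref{lem2}. There are $O(n)$ poles $\lambda$ of $R_\gamma$ inside, each with residue $O(V(\lambda))$ and with $|\lambda-w_0|^{-1}=O(n^2)$. This gives the required bound. \qed

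\medskip
\noindent{\bf Remark 2:} The radius $r$ cannot be omitted in part (ii). Let $\alpha$ be any irrational number and let $\gamma\notin\z+\alpha\z$. As a function of $\beta$, the coefficient $a_n$ has poles at $\beta=1+\gamma+m-\alpha n$, $m\ge0$. For every $n_0$ the poles with $n\ge n_0$ are dense. By Baire's theorem, $r=0$ for a residual set of $\beta<1$. Thus the two sums in the first case of \cite[Theorem 4]{KP} may diverge separately even when \eqref{old} holds. In general they have to be summed together, as they are in the proof given there.

\section{Meromorphic processes}\label{s5}

The existence of convergent partial sums does not depend on the double gamma function. In this section $X$ is a meromorphic process \cite{KKP}, that is,
\[
\psi(z)=-\kappa_0+\kappa_1z+\kappa_2z^2+z^2\sum_n\frac{w_n}{\rho_n(\rho_n-z)},
\]
where $\kappa_0,\kappa_2\ge0$, $w_n>0$, and the nonzero real numbers $\rho_n$ have no finite accumulation point. We assume that $\kappa_0>0$ or $\kappa_1>0$, and without loss of generality we take $\alpha=1$. The Mellin transform was found as an infinite product in \cite{HaK14}, and the density is known when the sum is finite \cite{K12}. The function $\phi(z)=\psi(z)/z$ maps the upper half-plane into itself.

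Fix $\epsilon\in(0,1)$ such that $\psi<0$ on $[-2\epsilon,0)$. We use the following facts from \cite[Theorems 2.3 and 2.4]{PS}. The function $\mm$ is analytic for $0<\re(s)<1+2\epsilon$ and satisfies $\mm(s)=\phi(-s)\mm(s+1)$. Unless $X$ is a (possibly killed) compound Poisson process with positive drift, $\mm$ decays faster than any power along each vertical line in this strip. The recurrence continues $\mm$ to a meromorphic function with real poles.

\begin{theorem}\label{thm3}
Assume that $X$ is not a (possibly killed) compound Poisson process with positive drift, and that $\phi(\i y)\to\ell\in\r\cup\{\infty\}$ as $y\to+\infty$. There are sequences $t_k^\pm=k+O(1)$, independent of $x$, such that
\[
p(x)=\begin{cases}\displaystyle\lim_{k\to\infty}\sum_{-t_k^-<s\le0}\res\big(\mm(s)x^{-s}\big),&\text{if }0<x<1/|\ell|,\\[3ex]
\displaystyle-\lim_{k\to\infty}\sum_{1<s<t_k^+}\res\big(\mm(s)x^{-s}\big),&\text{if }x>1/|\ell|.\end{cases}
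\]
\end{theorem}
\begin{proof}
Let $g$ map the upper half-plane analytically into itself, with $g(\i y)\to0$. Put $g^*(v)=\sup_{u>0}|g(v+\i u)|$ and $\varepsilon_k=\sup_{y\ge k}|g(\i y)|$. We claim that
\begin{equation}\label{max}
\frac1k\int_{-2k}^{2k}g^*(v)^{1/2}\,\d v\le C\varepsilon_k^{1/2}.
\end{equation}
The harmonic function $U(z)=\re(e^{-\pi\i/4}g(kz)^{1/2})$ satisfies $U(z)\le|g(kz)|^{1/2}\le\sqrt2\,U(z)$. Since $U$ is positive, for every $u>0$
\[
\frac1\pi\int_\r\frac{U(v+\i u)}{1+v^2}\,\d v\le U(\i+\i u)\le\varepsilon_k^{1/2}.
\]
So $g(kz)^{1/4}/(z+\i)$ belongs to the Hardy space $H^2$, with squared norm at most $C\varepsilon_k^{1/2}$. The Hardy--Littlewood maximal theorem gives
\[
\int_{-2}^2\sup_{0<u\le1}|g(kv+\i ku)|^{1/2}\,\d v\le C\varepsilon_k^{1/2}.
\]
For $u\ge1$ and $|v|\le2$, Harnack's inequality gives $U(v+\i u)\le CU(\i u)\le C\varepsilon_k^{1/2}$. This proves \eqref{max}.

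Let $\ell$ be finite and take $g=\phi-\ell$. Averaging over $t\in[\epsilon,1+\epsilon]$ and using \eqref{max}, we find $t=t(k)$ in this interval such that $\frac1k\sum_{j=1}^k\phi^*(j-t)^{1/2}\le|\ell|^{1/2}+o(1)$. By the inequality of arithmetic and geometric means and the symmetry $\phi(\bar z)=\overline{\phi(z)}$, for all real $u$
\[
|\mm(t-k+\i u)|=|\mm(t+\i u)|\prod_{j=1}^k|\phi(j-t-\i u)|\le(|\ell|+o(1))^k|\mm(t+\i u)|.
\]
The function $\mm$ is bounded in $\epsilon\le\re(s)\le1+\epsilon$, so by the Phragm\'en--Lindel\"of principle its decay is uniform there. The recurrence extends this decay to every vertical strip. We may therefore shift the contour to $\re(s)=t-k$, and the remaining integral is $O\big((|\ell|+o(1))^kx^k\big)$. This proves the first formula with $t_k^-=k-t$.

For $\ell\ne0$, the same argument with $g=1/\ell-1/\phi$ and $\mm(s+k)=\mm(s)\prod_{j=0}^{k-1}\phi(-s-j)^{-1}$ proves the second formula.
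\end{proof}

For processes of bounded variation, $\ell$ is the linear drift. If there is a Gaussian component, then $\ell=\infty$. Theorem \ref{thm3} does not cover non-real limits. These occur for hypergeometric processes with $\sigma=1$, where Theorem \ref{thm1} applies.

\section{Applications}\label{s6}

Let $Y$ be a strictly stable process with index $\alpha\in(0,1)\cup(1,2)$ and positivity parameter $\rho$, having jumps of both signs and normalized as in \cite{KP}.

\subsection{Extrema of stable processes}

Let $S_1=\sup_{t\le1}Y_t$. By \cite[Proposition 4]{KP}, $S_1^{-\alpha}$ has the law of $I$ for the parameters $(\alpha\rho,\alpha\rho,\alpha\rho,\alpha(1-\rho))$. The density of $S_1$ is therefore $\alpha x^{-1-\alpha}p(x^{-\alpha})$. Theorem \ref{thm1} and Proposition \ref{prop1} represent it by a convergent series for every $\alpha$ and all $x>0$. For irrational $\alpha$, substituting \eqref{left} (if $\alpha<1$) or \eqref{right} (if $\alpha>1$) gives the series of \cite{HuK}. Define
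\[
\Delta_{\alpha,\rho}=\limsup_{n\to\infty}\Big(\frac en\Big)^{|1-\alpha|}\Big(\frac{\|n\alpha\rho\|}{\|n\alpha\|}\Big)^{1/n}.
\]

\begin{corollary}
Let $\alpha$ be irrational.
\begin{itemize}
\item[(i)] The Hubalek--Kuznetsov series converges absolutely to the density of $S_1$ for
\[
x<\alpha\,\Delta_{\alpha,\rho}^{-1/\alpha}\quad\text{if }\alpha>1,\qquad x>\alpha\,\Delta_{\alpha,\rho}^{1/\alpha}\quad\text{if }\alpha<1.
\]
Under the opposite strict inequality its terms are unbounded.
\item[(ii)] It converges absolutely for all $x>0$ and all $\rho$ if and only if $\|n\alpha\|^{-1/n}=o(n^{|1-\alpha|})$.
\item[(iii)] For every $L\in(0,\infty)$ there is a dense set of $\alpha$ such that $\Delta_{\alpha,\rho}=L$ for almost all $\rho$. For these parameters the threshold in (i) is finite and positive.
\end{itemize}
\end{corollary}
\begin{proof}
Here $\sigma=\alpha\ne1$, $\beta=\gamma$ and $\mu=\delta$, so \eqref{nonres} holds. The numbers $\|n\gamma\|$ and $\|n\hat\gamma\|$ differ by at most $\|n\alpha\|$. Hence $\Delta(\gamma)=\Delta(\hat\gamma)=\Delta_{\alpha,\rho}$, and (i) follows from Theorem \ref{thm2}.

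We always have $\|n\alpha\rho\|\le1$, and for almost all $\rho$ we have $\|n\alpha\rho\|\ge n^{-2}$ for large $n$. Thus
\[
\Delta_{\alpha,\rho}\le\limsup_{n\to\infty}(e/n)^{|1-\alpha|}\|n\alpha\|^{-1/n},
\]
with equality for almost all $\rho$. This proves (ii).

For (iii), start from any finite continued fraction. Given the convergent $h_j/g_j$, let the next partial quotient be $\lceil(L(g_j/e)^{|1-h_j/g_j|})^{g_j}\rceil$. We have $1/(2g_{j+1})<\|g_j\alpha\|<1/g_{j+1}$ and $|\alpha-h_j/g_j|<g_j^{-2}$, and also $\|n\alpha\|\ge\|g_j\alpha\|$ for $g_j\le n<g_{j+1}$. It follows that the above upper limit equals $L$.
\end{proof}

\noindent{\bf Remark 3:} The numerator in $\Delta_{\alpha,\rho}$ accounts for Doney's classes \cite{Do}. If $\alpha\rho=l-k\alpha$, then $\|n\alpha\rho\|\le|k|\,\|n\alpha\|$, so $\Delta_{\alpha,\rho}=0$ for every irrational $\alpha$. A similar competition between a frequency and a phase determines the spectral transition in the Maryland model \cite{JL}.

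\subsection{Entrance laws and lifetimes}

Sections 5.2 and 5.3 of \cite{KP} reduce three further distributions to $p$: the entrance law of $Y$ conditioned to stay positive, the entrance law of the excursions of $Y$ from its infimum, and the lifetime of $Y$ conditioned to hit zero continuously. In each case $\beta=\hat\beta=1$ and $\{\gamma,\hat\gamma\}=\{\alpha\rho,\alpha(1-\rho)\}$. Theorem \ref{thm1} thus gives convergent expansions of all three without the assumption $\alpha\notin\q\cup{\mathcal L}$. If $\alpha$ is irrational and $\alpha\rho\notin\z+\alpha\z$, then by Theorem \ref{thm2} the ungrouped series converge absolutely on the whole half-line if and only if $\Delta_{\alpha,\rho}=0$.

\end{document}
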